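\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Phase equivalent and Bargmann potentials]
{Phase Equivalent and Bargmann Potentials for\\ Discrete Schr\"odinger Operators}
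\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer the lattice form of Bargmann's question: does the scattering phase of a half-line Schr\"odinger operator determine its potential? For potentials with a finite first moment it does, without any eigenvalues or norming constants, unless the potential decays at a finite exponential rate and its tail belongs to a family described by finitely many parameters. Exceptions exist: there is a strictly negative potential $V$ with the same scattering phase as $-V$.

We also prove that the lattice has no Bargmann potentials: in the same class, the scattering matrix, the spectral density, or the $m$-function is algebraic only if the potential has finite support.
\end{abstract}

\maketitle

\section{Introduction}

A discrete Schr\"odinger operator on the half-line is an operator on $\ell^2(\bbN)$ given by
\begin{equation}\label{H}
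(H_Vy)_n=y_{n+1}+y_{n-1}+V_ny_n\quad(n\ge1),\qquad y_0=0.
\end{equation}
Throughout the paper the potential belongs to the usual class of scattering theory,
\[
\calV=\Big\{V:\bbN\to\bbR\ :\ \sum_{n\ge1} n|V_n|<\infty\Big\}.
\]
We write $\mu$ for the spectral measure of $H_V$ and the first basis vector, and $m(\lambda)=\int(x-\lambda)^{-1}d\mu(x)$ for its $m$-function.

Let $\bbD$ be the open unit disk and $\lambda(z)=z+z^{-1}$. For $0<|z|\le1$ the equation
\begin{equation}\label{eq}
y_{n+1}+y_{n-1}+V_ny_n=\lambda(z)y_n\quad(n\ge1)
\end{equation}
has a solution $\{u_n(z)\}_{n\ge0}$ with $z^{-n}u_n(z)\to1$, the Jost solution. The Jost function and the scattering matrix are
\[
u(z)=u_0(z),\qquad S(z)=\frac{u(1/z)}{u(z)}\quad(|z|=1).
\]
Since $|S|=1$, knowing $S$ amounts to knowing the scattering phase. Two potentials with the same $S$ are called \emph{phase equivalent}.

For $-\frac{d^2}{dx^2}+V$ on the half-line, two facts go back to Bargmann. First, $S$ does not determine $V$ when there are eigenvalues. Second, many potentials of unbounded support have a rational $S$. Both facts persist for Jacobi matrices, in which the off-diagonal entries may vary. However, the constructions behind them change the off-diagonal entries, so they leave open what happens for \eqref{H}. We settle both questions in the class $\calV$.

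The uniqueness result is Theorem~\ref{thmU}. If $V\in\calV$ is phase equivalent to a different $W\in\calV$, then
\[
0<\limsup_{n\to\infty}|V_n|^{1/n}<1,
\]
two of the eigenvalues of $H_V\oplus H_W$ add up to zero, and finitely many numbers determine the tail of $V$. In particular, $S$ alone determines every potential that does not decay exponentially, however many eigenvalues it has. The exceptional case does occur. In Theorem~\ref{thmE} we construct a nonzero $V$ with the same Jost function as $-V$, and a strictly negative $V$ that is phase equivalent to $-V$.

Theorem~\ref{thmA} answers the second question and goes well beyond rational functions. If any one of $S$, $m$ and the density of $\mu$ is algebraic, then $V$ has finite support. Branch points are allowed anywhere, including on the spectrum.

Earlier work is described in Subsection~\ref{ssHistory}, and Section~\ref{sPrelim} collects the tools. Section~\ref{sClass} reduces phase equivalence to a determinant identity. Section~\ref{sInverse} derives uniqueness from this identity and constructs the exceptions. Section~\ref{sAlg}, which is independent of Sections~\ref{sClass} and~\ref{sInverse}, treats algebraic data.

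\subsection{History}\label{ssHistory}

In the continuum, Levinson~\cite{Lev} proved that the phase determines the potential when there are no eigenvalues. Bargmann~\cite{Bar} gave phase equivalent potentials with a rational scattering matrix, and Jost--Kohn~\cite{JK} showed that each eigenvalue contributes a free parameter. Marchenko's theory recovers the potential from the phase, the eigenvalues and the norming constants; see Chadan--Sabatier~\cite{CS}. Its formulation through Fredholm determinants appears in Dyson~\cite{Dys}.

Discrete inverse scattering was developed by Case--Kac~\cite{CK}, Guseinov~\cite{Gus} and Geronimo--Case~\cite{GC}; see also Teschl~\cite{Tes}. These works recover a Jacobi matrix, and their data include the eigenvalues and norming constants. Gesztesy--Teschl~\cite{GT} developed the double commutation method, which inserts and removes eigenvalues of Jacobi matrices. Lemma~\ref{lemComm} below is a case of that method. The relation between exponential decay and continuation of the Jost function was studied by Damanik--Simon~\cite{DS} and Simon~\cite{Sim}. Using the solutions at energies $E$ and $-E$ together is an idea familiar from Damanik--Killip~\cite{DK}.

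The proof of Theorem~\ref{thmA} uses a principle from Borel summation: in a vanishing sum of exponentials multiplied by Borel sums, every term vanishes (see Costin~\cite{Cos}). We prove the version that we need. We are not aware of an earlier answer to either question for the operators \eqref{H}.

\section{Preliminaries}\label{sPrelim}

\subsection{Jost solutions}

Put $\sigma(x)=\sum_{k\ge x}|V_k|$. For $V\in\calV$ the sequence $\sigma(n)$ is summable and $\sigma(n)=o(1/n)$. The next lemma is standard; see \cite{Gus,GC} and \cite[Ch.~10]{Tes}.

\begin{lemma}\label{lemJost}
Let $V\in\calV$.
\begin{itemize}
\item[(i)] We have $u_n(z)=z^nh_n(z)$, where $h_n$ is the bounded solution of
\begin{equation}\label{volterra}
h_n=1-\sum_{k>n}\big(z+z^3+\dots+z^{2(k-n)-1}\big)V_kh_k .
\end{equation}
Moreover $u_n(z)=\sum_{l\ge n}K(n,l)z^l$ with real coefficients, $K(n,n)=1$, and $|K(n,l)|\le C\sigma(\frac{n+l}2)$ for $l>n$. In particular $h_n\to1$ uniformly on $\overline\bbD$.
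\item[(ii)] The function $u$ has finitely many zeros in $\bbD$. They are real and simple, and their images under $\lambda$ are the eigenvalues of $H_V$. On $\partial\bbD$ it can vanish only at $\pm1$.
\item[(iii)] The measure $\mu$ is the sum of its point masses and of the measure
\[
\frac2\pi\,\frac{\sin^2\theta}{|u(e^{i\theta})|^2}\,d\theta,\qquad \lambda=2\cos\theta,\quad 0<\theta<\pi .
\]
\end{itemize}
\end{lemma}

If $y$ and $\tilde y$ solve \eqref{eq} at energies $E$ and $\tilde E$, then summation by parts gives
\begin{equation}\label{green}
(\tilde E-E)\sum_{k=n+1}^{l}y_k\tilde y_k=\Omega_n-\Omega_l,\qquad \Omega_k=y_{k+1}\tilde y_k-y_k\tilde y_{k+1}.
\end{equation}
For $E=\tilde E$ this is the constancy of the Wronskian. In particular,
\begin{equation}\label{wronskian}
u_1(z)u(1/z)-u(z)u_1(1/z)=z-z^{-1}\qquad(|z|=1).
\end{equation}

\subsection{Band edges}

The following is the lattice form of a known low energy estimate; compare Klaus~\cite{Kla}.

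\begin{lemma}\label{lemEdge}
If $u(\pm1)=0$, then $u(z)/(1\mp z)$ has a finite nonzero limit as $z\to\pm1$ in $\overline\bbD$. Consequently, $S$ is continuous on $\partial\bbD$ for every $V\in\calV$.
\end{lemma}

\begin{proof}
Replacing $(V,z)$ by $(-V,-z)$ exchanges the two edges, so let $u(1)=0$. Put $y_k=u_k(1)$ and $\tilde y_k=u_k(z)$. Fix $\veps>0$ and let $n=\lfloor\veps/|1-z|\rfloor$. Since $\lambda(z)-2=(1-z)^2/z$, identity \eqref{green} gives
\[
y_1u(z)=\Omega_0=\Omega_n+O(\veps|1-z|).
\]
By \eqref{volterra}, $u_{n+1}-zu_n=\sum_{k>n}z^{k-n}V_ku_k=O(\sigma(n))$ uniformly in $z$. Hence $\Omega_n=(1-z)y_nu_n+O(\sigma(n))$. As $z\to1$ we have $\sigma(n)=o(|1-z|)$ and $y_nu_n=z^n+o(1)$, while $|z^n-1|\le\veps$. Since $\veps$ is arbitrary, $y_1u(z)/(1-z)\to1$.
\end{proof}

\subsection{The Marchenko form}

For $n\ge0$ let $\calH_n$ be the real Hilbert space of series $\sum_{l>n}a_lz^l$ with real square summable coefficients. For a zero $\zeta\in\bbD$ of $u$, the norming constant is $\gamma_\zeta=(\sum_{n\ge1}u_n(\zeta)^2)^{-1}$. Define a bounded symmetric form on $\calH_0$ by
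\begin{equation}\label{form}
B_V(\phi,\tilde\phi)=\int_{-\pi}^{\pi}\big(\phi(z)\tilde\phi(1/z)-S(z)\phi(z)\tilde\phi(z)\big)\frac{d\theta}{2\pi}+\sum_\zeta\gamma_\zeta\,\phi(\zeta)\tilde\phi(\zeta),
\end{equation}
where $z=e^{i\theta}$. Then $B_V(z^a,z^b)=\delta_{ab}+F(a+b)$, with
\begin{equation}\label{F}
F(l)=-\int_{-\pi}^{\pi}S(z)z^l\,\frac{d\theta}{2\pi}+\sum_\zeta\gamma_\zeta\,\zeta^l .
\end{equation}
We use Marchenko's equation in the following form.

\begin{lemma}\label{lemForm}
The form $B_V$ is an inner product on $\calH_0$, equivalent to the usual one, and $\{u_k\}_{k>n}$ is a $B_V$-orthonormal basis of $\calH_n$. In particular, for $n\ge1$, $u_n$ is the only element of $z^n+\calH_n$ that is $B_V$-orthogonal to $\calH_n$.
\end{lemma}

\begin{proof}
Let $p_n$ solve \eqref{eq} with $p_0=0$ and $p_1=1$. By the spectral theorem, $\int p_kp_l\,d\mu=\delta_{kl}$ for $k,l\ge1$. On the circle, \eqref{wronskian} gives
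\[
p_k=\frac{u(1/z)u_k(z)-u(z)u_k(1/z)}{z-z^{-1}}.
\]
Insert this into the integral and use Lemma~\ref{lemJost}(iii). The eigenvalue $\lambda(\zeta)$ contributes $\gamma_\zeta u_k(\zeta)u_l(\zeta)$, and we obtain $B_V(u_k,u_l)=\delta_{kl}$.

The matrix $(K(k,l))_{k,l>n}$ is triangular with unit diagonal, and it differs from the identity by a Hilbert--Schmidt operator. After finitely many rows and columns are deleted, this difference has norm less than $1$. So the matrix is boundedly invertible and $\{u_k\}_{k>n}$ is a Riesz basis of $\calH_n$. The assertions follow.
\end{proof}

\begin{remark}
The function $u_n$ has both leading coefficient $1$ and norm $1$. This fails for general Jacobi matrices, and it is the source of all the restrictions proved below.
\end{remark}

\subsection{Laplace transforms}\label{ssLaplace}

Fix an integer $N\ge1$ and put $\eta=\frac1{2N}$. Fix also a sector $\Sigma=\{s:|\arg s-\varphi|<\delta\}$ with $|\varphi|+\delta\le\frac\pi4$. Integrals from $0$ to $\infty$ are taken along the ray $\arg s=\varphi$.

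\begin{definition}\label{defA}
A function $g$ is \emph{tame at $0$} if, for small $s$ in its domain,
\[
g(s)=\beta(X,Y),\qquad X=s^{1/N},\quad Y=s^{1/N}\log s,
\]
where $\beta$ is holomorphic near $(0,0)$. The class $\calA$ consists of the holomorphic functions on $\Sigma$ that are $O(e^{C|s|})$ for some $C$ and are tame at $0$ with $\beta(0,0)=0$. For $g\in\calA$ and large real $x$ we put
\[
\calL g(x)=\int_0^\infty g(t)e^{-xt}\,\frac{dt}t .
\]
\end{definition}

Every $g\in\calA$ satisfies $|g(s)|\le C|s|^\eta e^{C|s|}$. For $0<v\le1$ and small $s$,
\begin{equation}\label{scale}
g(vs)=\beta\big(v^{1/N}X,\;v^{1/N}(Y+X\log v)\big).
\end{equation}
On a bidisk independent of $v$, the right-hand side is holomorphic in $(X,Y)$ and bounded by $Cv^\eta$.

\begin{lemma}\label{lemLaplace}
Let $G(x)=\sum_{\nu=0}^{d}x^\nu\calL b_\nu(x)$, where $b_\nu\in\calA$ and the integrals converge absolutely for $x\ge x_0>0$. Then either $G=0$ on $[x_0,\infty)$, or
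\[
G(x)=Cx^\alpha(\log x)^c(1+o(1))\qquad(x\to+\infty)
\]
for some $C\ne0$, $\alpha\in\bbR$ and integer $c\ge0$.
\end{lemma}

\begin{proof}
For $b\in\calA$ put $\hat b(t)=t\int_0^1b(vt)\,\frac{dv}v$. By \eqref{scale}, $\hat b\in\calA$, and Fubini's theorem gives $\calL b=x\calL\hat b$. Repeating this, we can write $G=x^d\calL b$ with a single $b\in\calA$.

Near $0$ we have a convergent expansion $b(t)=\sum_{a\ge1}\sum_{c=0}^a\beta_{ac}t^{a/N}(\log t)^c$. If all $\beta_{ac}$ vanish, then $b=0$ on $\Sigma$ by analyticity. Otherwise take the least $a$, and then the largest $c$, with $\beta_{ac}\ne0$. The substitution $t\mapsto t/x$ and dominated convergence give $\calL b(x)\sim\beta_{ac}\Gamma(a/N)x^{-a/N}(-\log x)^c$.
\end{proof}

\section{Classification of phase equivalent potentials}\label{sClass}

Let $r\ge1$. Take distinct points $z_1,\dots,z_r\in(-1,1)\setminus\{0\}$ and nonzero real numbers $\kappa_1,\dots,\kappa_r$. For $V\in\calV$ and $n\ge0$ put
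\[
\psi_n=(u_n(z_j))_{j=1}^r,\qquad G_n=\sum_{k>n}\psi_k\psi_k^T,\qquad Q=\diag(\kappa_j),\qquad N_n=Q^{-1}+G_n.
\]

\begin{definition}
The list $(z_j,\kappa_j)_{j=1}^r$ is \emph{balanced} for $V$ if
\begin{equation}\label{balanced}
\det(I+QG_n)=1\qquad\text{for all }n\ge0.
\end{equation}
\end{definition}

We have $N_{n-1}=N_n+\psi_n\psi_n^T$ and $G_n\to0$. Therefore \eqref{balanced} holds if and only if every $N_n$ is invertible and
\begin{equation}\label{null}
\psi_n^TN_n^{-1}\psi_n=0\qquad\text{for all }n\ge1 .
\end{equation}

\begin{lemma}\label{lemComm}
Suppose that $(z_j,\kappa_j)$ is balanced for $V$. Put $\chi_n=N_n^{-1}\psi_n$ and $d_n=\chi_n^T\psi_{n+1}$. Then
\[
W_n=V_n+d_{n-1}-d_n
\]
defines a potential $W\in\calV$ different from $V$, and its Jost solution is
\begin{equation}\label{w}
w_n(z)=u_n(z)-\chi_n^TI_n(z),\qquad I_n(z)=\sum_{k>n}\psi_ku_k(z).
\end{equation}
\end{lemma}

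\begin{proof}
Let $\Lambda=\diag(\lambda(z_j))$ and $\lambda=\lambda(z)$. By \eqref{green},
\begin{equation}\label{comm}
(\lambda-\Lambda)I_n=\psi_{n+1}u_n-\psi_nu_{n+1},\qquad
N_n\Lambda-\Lambda N_n=\psi_{n+1}\psi_n^T-\psi_n\psi_{n+1}^T .
\end{equation}
Let $n\ge1$. From \eqref{null} and \eqref{comm} we get
\[
N_n\chi_{n+1}=\psi_{n+1},\qquad N_n\chi_{n-1}=\psi_{n-1}-d_{n-1}\psi_n,\qquad N_n\Lambda\chi_n=\Lambda\psi_n-d_n\psi_n .
\]
Thus $N_n$ annihilates $\chi_{n+1}+\chi_{n-1}+(W_n-\Lambda)\chi_n$, and this vector is zero. In the same way,
\begin{align*}
w_{n+1}&=u_{n+1}-\chi_{n+1}^TI_n,\\
w_{n-1}&=u_{n-1}-d_{n-1}u_n-\chi_{n-1}^TI_n,\\
\lambda w_n&=\lambda u_n-d_nu_n-\chi_n^T\Lambda I_n .
\end{align*}
Together these give $w_{n+1}+w_{n-1}+W_nw_n=\lambda w_n$. With $\rho=\max|z_j|$ we have $d_n=O(\rho^{2n})$ and $w_n=u_n+O(\rho^{2n}|z|^n)$. So $W\in\calV$ and $w_n$ is its Jost solution.

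If $W=V$, then $w_n=u_n$. By Lemma~\ref{lemForm}, $\chi_n^T\psi_k=0$ for all $k>n$, so $G_n\chi_n=0$. Nonzero solutions at distinct energies are linearly independent on any half-line, so $G_n$ is invertible. Then $\psi_n=0$ for every $n$, which is false.
\end{proof}

\begin{theorem}\label{thmC}
Let $V\in\calV$.
\begin{itemize}
\item[(i)] Suppose that $W\in\calV$ is phase equivalent to $V$ and $W\ne V$. Then there is a list $(z_j,\kappa_j)$, balanced for $V$, such that $(z_j,-\kappa_j)$ is balanced for $W$ and each $\lambda(z_j)$ is an eigenvalue of $H_V$ or of $H_W$.
\item[(ii)] Another potential in $\calV$ has the same Jost function as $V$ if and only if $V$ has a balanced list in which every $\lambda(z_j)$ is an eigenvalue of $H_V$.
\end{itemize}
\end{theorem}

\begin{remark}
The $\kappa_j$ in (i) are the nonzero differences between the norming constants of $W$ and those of $V$. A missing eigenvalue counts as one with norming constant $0$.
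\end{remark}

\begin{proof}
(i) The integrals in \eqref{form} agree for $V$ and $W$. Hence
\[
B_W(\phi,\tilde\phi)=B_V(\phi,\tilde\phi)+\sum_{j=1}^r\kappa_j\phi(z_j)\tilde\phi(z_j),
\]
with $z_j$ and $\kappa_j$ as in the remark. Denote the Jost solution of $W$ by $\tilde u_n$.

Suppose first that $r=0$. By Lemma~\ref{lemForm}, $\tilde u_n=u_n$ for $n\ge1$. Then $W_n=V_n$ for $n\ge2$ and $\tilde u_0=u+(V_1-W_1)u_1$. Phase equivalence says that $\tilde u_0/u$ is real on the circle, whereas $u_1/u$ is not, by \eqref{wronskian}. So $W=V$, a contradiction. Thus $r\ge1$.

For $x\in\bbR^r$ and $n\ge0$ let $\phi_x=\sum_{k>n}(x^T\psi_k)u_k\in\calH_n$. The vector of its values at the points $z_j$ is $G_nx$. Therefore
\begin{equation}\label{phix}
B_W(\phi_x,u_k)=\psi_k^TQN_nx\qquad(k>n).
\end{equation}
If $N_nx=0$, then $\phi_x=0$ because $B_W$ is an inner product. Then $G_nx=0$, and so $x=0$. Hence $N_n$ is invertible.

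Now let $n\ge1$ and $x=N_n^{-1}\psi_n$. Since $B_W(u_n,u_k)=\psi_k^TQ\psi_n$ for $k>n$, formula \eqref{phix} shows that $u_n-\phi_x$ is $B_W$-orthogonal to $\calH_n$. By Lemma~\ref{lemForm} it equals $\tilde u_n$. Its vector of values is $\psi_n-G_nx=Q^{-1}x$, so
\[
1=B_W(\tilde u_n,\tilde u_n)=B_W(\tilde u_n,u_n)=1+\psi_n^Tx .
\]
This is \eqref{null}. Exchanging $V$ and $W$ changes the sign of each $\kappa_j$.

(ii) Equal Jost functions give equal scattering matrices and equal eigenvalues, so necessity follows from (i). Conversely, if every $\lambda(z_j)$ is an eigenvalue of $H_V$, then $\psi_0=0$, and \eqref{w} gives $w_0=u$.
\end{proof}

\section{Inverse scattering problem: uniqueness and non-uniqueness}\label{sInverse}

\begin{theorem}\label{thmU}
Let $V,W\in\calV$ be distinct and phase equivalent, and let $(z_j,\kappa_j)$ be the list from Theorem~\ref{thmC}(i). Then:
\begin{itemize}
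\item[(i)] for some $E>2$, both $E$ and $-E$ are eigenvalues of $H_V\oplus H_W$;
\item[(ii)] $0<\limsup|V_n|^{1/n}<1$, and the same holds for $W$;
\item[(iii)] if the same list is balanced for $\tilde V\in\calV$, then $\tilde V_n=V_n$ for all large $n$.
\end{itemize}
\end{theorem}

\begin{remarks}
1. By (ii), $S$ determines $V$ among all potentials in $\calV$ if $V$ does not decay exponentially, and also if $V$ decays faster than every exponential. Nothing is assumed about the competing potential.

2. By (i), if no two eigenvalues of $H_V$ add up to zero, then $S$ and the eigenvalues determine $V$, whatever its rate of decay.
\end{remarks}

\begin{proof}
(i) Let $\rho=\max|z_j|$. Since $N_n^{-1}=Q-QG_nN_n^{-1}$, equation \eqref{null} reads
\begin{equation}\label{main}
\sum_{j=1}^r\kappa_ju_n(z_j)^2=\psi_n^TQG_nN_n^{-1}\psi_n .
\end{equation}
The right-hand side is $O(\rho^{4n})$. Dividing by $\rho^{2n}$ and letting $n\to\infty$, we find $\sum_{|z_j|=\rho}\kappa_j=0$. So both $\rho$ and $-\rho$ occur in the list, say $z_1=\rho$ and $z_2=-\rho$, and $\kappa_2=-\kappa_1$. This proves (i) with $E=\lambda(\rho)$.

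(ii) Put $f_n=u_n(\rho)$ and $g_n=(-1)^nu_n(-\rho)$. Then
\begin{equation}\label{fg}
f_{n+1}+f_{n-1}=(E-V_n)f_n,\qquad g_{n+1}+g_{n-1}=(E+V_n)g_n .
\end{equation}
For large $n$ let $t_n=g_n/f_n$, so that $t_n\to1$. Eliminating $E$ from \eqref{fg}, we get
\begin{equation}\label{Vt}
V_n=\frac{f_{n+1}(t_{n+1}-t_n)+f_{n-1}(t_{n-1}-t_n)}{2t_nf_n}.
\end{equation}
Let $\vartheta<1$ be the largest of $\rho^2$ and the numbers $z_j^2/\rho^2$, $j\ge3$. By \eqref{main},
\begin{equation}\label{tR}
t_n^2=1-\frac{R_n}{\kappa_1f_n^2},\qquad
R_n=\psi_n^TQG_nN_n^{-1}\psi_n-\sum_{j\ge3}\kappa_ju_n(z_j)^2=O(\rho^{2n}\vartheta^n).
\end{equation}
Hence $t_n=1+O(\vartheta^n)$, and \eqref{Vt} gives $V_n=O(\vartheta^n)$.

For the lower bound, suppose that $V_n=O(\veps^n)$ with $0<\veps<\prod_jz_j^2$. By \eqref{volterra}, $u_n(z_j)=z_j^n(1+O(\veps^n))$. Expanding \eqref{balanced} in principal minors, we obtain
\[
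\sum_{\varnothing\ne A\subset\{1,\dots,r\}}\det\Big(\frac1{1-z_iz_j}\Big)_{i,j\in A}\ \prod_{j\in A}\kappa_jz_j^{2n+2}=O(\veps^n).
\]
The left-hand side is a linear combination of exponentials with bases greater than $\veps$, so it vanishes identically. But the base $\prod_jz_j^2$ arises only from the full set $A$, and its coefficient is a nonzero multiple of a nonzero Cauchy determinant. This contradiction proves (ii) for $V$. The list $(z_j,-\kappa_j)$ gives it for $W$.

(iii) The proof of (ii) used only that the list is balanced, so $\tilde V_n=O(\vartheta^n)$ too. For large $n_0$ put
\[
D=\sup_{n\ge n_0}\vartheta^{-n}|V_n-\tilde V_n|<\infty .
\]
Tildes will mark the quantities attached to $\tilde V$. The estimates below hold for $n\ge n_0-1$, with constants independent of $n_0$.

The kernel in \eqref{volterra} is bounded at $z=z_j$, so $h_n(z_j)-\tilde h_n(z_j)=O(D\vartheta^n)$. It follows that $R_n-\tilde R_n=O(D\rho^{2n}\vartheta^{2n})$, and then $t_n-\tilde t_n=O(D\vartheta^{2n})$ by \eqref{tR}. Since $t_{n\pm1}-t_n=O(\vartheta^n)$, formula \eqref{Vt} gives $V_n-\tilde V_n=O(D\vartheta^{2n})$ for $n\ge n_0$. Thus $D\le C\vartheta^{n_0}D$, and $D=0$ once $n_0$ is large.
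\end{proof}

The exceptions come from a nonlinear recurrence.

\begin{lemma}\label{lemc}
Let $E=\rho+\rho^{-1}\ge3$ with $0<\rho<1$, and let $c_0\in\{0,1\}$. There are $c_n\in(0,1)$, $n\ge1$, such that
\begin{equation}\label{rec}
(c_{n-1}+c_n)(c_n+c_{n+1})=E^2c_n^2(1-c_n^2)\qquad(n\ge1)
\end{equation}
and $c_n=C\rho^{2n}(1+O(\rho^{2n}))$ for some $C>0$. For $c_0=1$ the sequence can be taken strictly decreasing.
\end{lemma}

\begin{proof}
Put $q=\rho^2$, so that $E^2=(1+q)^2/q$. In the coordinates $(c,r)=(c_n,c_{n+1}/c_n)$, the step from $n$ to $n-1$ in \eqref{rec} is the map
\[
(c,r)\longmapsto\Big(c\,\Theta,\ \frac1\Theta\Big),\qquad \Theta(c,r)=\frac{E^2(1-c^2)}{1+r}-1 .
\]
It has the fixed point $(0,q)$, with derivative $\diag(q^{-1},q)$. Poincar\'e's parametrization of the unstable manifold provides a real analytic function $c(x)=x+O(x^2)$ with
\begin{equation}\label{poincare}
c(x/q)=c(x)\,\Theta\Big(c(x),\frac{c(qx)}{c(x)}\Big)
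\end{equation}
for small $x>0$. Whenever $c$ is continuous and positive on $(0,a]$, this equation extends it continuously to $(0,a/q]$.

If $0<c\le\frac12$ and $0<r\le1$, then $\Theta\ge\frac{19}8>2$. By induction, $c(x/q)>2c(x)>0$ as long as $c\le\frac12$ on $(0,x]$. So $c$ takes the value $\frac12$ at a first point $x_*$, it is positive on $(0,x_*/q]$, and $c(x_*/q)>1$.

Let $x_1<x_*/q$ be the first point with $c(x_1)=1$. Then $0<c<1$ on $(0,x_1)$. The function extends continuously to $(0,x_1/q]$, and \eqref{poincare} gives $c(x_1/q)=-1$. So $c(x_0)=0$ for some $x_0\in(x_1,x_1/q)$.

Take $c_n=c(q^nx_0)$ if $c_0=0$, and $c_n=c(q^nx_1)$ if $c_0=1$. In the second case $qx_1<x_*$, so $c_{n-1}>2c_n$ for all $n\ge1$.
\end{proof}

\begin{theorem}\label{thmE}
Let $E\ge3$, let $c_n$ be as in Lemma~\ref{lemc}, and put
\[
V_n=E(c_n-c_{n-1}).
\]
Then $V\in\calV$, $V\ne0$, and $V$ is phase equivalent to $-V$. More precisely:
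\begin{itemize}
\item[(i)] If $c_0=0$, then $V$ and $-V$ have the same Jost function, and $\pm E$ are eigenvalues of both operators.
\item[(ii)] If $c_0=1$, then $V_n<0$ for all $n$, and the Jost function of $-V$ is
\[
u(z)\,\frac{\lambda(z)-E}{\lambda(z)+E}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
By (i), the norming constants cannot always be dropped. By (ii), the phase need not even distinguish an attractive potential from a repulsive one. The bound $E\ge3$ is used only in Lemma~\ref{lemc}, and we have not tried to improve it.
\end{remark}

\begin{proof}
Put $s_n=c_{n-1}+c_n$, which is positive for $n\ge1$. Define $f_n$ and $g_n$, up to positive factors, by
\begin{equation}\label{ratios}
\frac{f_n}{f_{n+1}}=\frac{Ec_n(1+c_n)}{s_{n+1}},\qquad \frac{g_n}{g_{n+1}}=\frac{Ec_n(1-c_n)}{s_{n+1}}\qquad(n\ge0).
\end{equation}
By \eqref{rec}, for $n\ge1$ we also have
\[
\frac{f_{n+1}}{f_n}=\frac{Ec_n(1-c_n)}{s_n},\qquad \frac{g_{n+1}}{g_n}=\frac{Ec_n(1+c_n)}{s_n}.
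\]
Hence $(f_{n+1}+f_{n-1})/f_n=E(1+c_{n-1}-c_n)=E-V_n$. The same computation for $g$ gives $E+V_n$, so \eqref{fg} holds. Both ratios in the last display tend to $\rho$ exponentially fast, so we may normalize $f_n,g_n\sim\rho^n$. Then $f_n=u_n(\rho)$ and $g_n=(-1)^nu_n(-\rho)$.

The same formulas show that there is $\kappa>0$ such that, with $t_n=g_n/f_n$,
\begin{equation}\label{aux}
\kappa f_ng_n=s_n,\qquad (1-c_n)t_{n+1}=(1+c_n)t_n\qquad(n\ge1).
\end{equation}
Consider the list $(\rho,\kappa)$, $(-\rho,-\kappa)$, for which $\psi_n=(f_n,(-1)^ng_n)^T$. We claim that
\begin{equation}\label{Nexplicit}
\kappa N_n=\begin{pmatrix}(1+c_n)/t_{n+1}&(-1)^{n+1}c_n\\ (-1)^{n+1}c_n&-(1-c_n)t_{n+1}\end{pmatrix}\qquad(n\ge0).
\end{equation}
Indeed, both sides tend to $\diag(1,-1)$. By \eqref{aux}, both change by $\kappa\psi_n\psi_n^T$ when $n$ is replaced by $n-1$.

The determinant in \eqref{Nexplicit} is $-1$ for every $n$, so the list is balanced. Inverting the matrix gives $N_n^{-1}\psi_{n+1}=\kappa\,(g_{n+1},(-1)^nf_{n+1})^T$. By \eqref{ratios} and \eqref{aux},
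\[
d_n=\kappa(f_ng_{n+1}+g_nf_{n+1})=2Ec_n\qquad(n\ge0).
\]
So the potential in Lemma~\ref{lemComm} is $W_n=V_n+2E(c_{n-1}-c_n)=-V_n$.

If $c_0=0$, then $\psi_0=0$ by \eqref{ratios}. Thus $u(\pm\rho)=0$ and $w_0=u$.

If $c_0=1$, then $g_0=0$ and $\kappa f_0g_1=d_0=2E$. By \eqref{Nexplicit}, $\chi_0=(0,-\kappa f_0)^T$. By \eqref{comm}, the second component of $I_0$ is $-g_1u/(\lambda+E)$. Therefore
\[
w_0=u\Big(1-\frac{2E}{\lambda+E}\Big).
\]
The factor is real on the unit circle, so the two scattering matrices coincide. Finally, $V_n<0$ because $c_n$ decreases strictly.
\end{proof}

\section{Algebraic scattering data}\label{sAlg}

We call a function $A$ algebraic if $P(z,A(z))=0$ on its domain for some nonzero polynomial $P$. On the circle this allows different branches on different arcs. Recall that $F$ is defined by \eqref{F}.

\begin{lemma}\label{lemF}
Let $V\in\calV$, and suppose that $S$ or $|u|^2$ is algebraic on $\partial\bbD$. For a suitable choice of $N$ and $\Sigma$ in Subsection~\ref{ssLaplace}, there are distinct $z_1,\dots,z_J\in\overline\bbD\setminus\{0\}$ such that
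\begin{equation}\label{Fsum}
F(l)=\sum_{j=1}^Jz_j^lf_j(l)\quad\text{for large }l,\qquad f_j(x)=x^{M_j}\int_0^\infty g_j(s)e^{-xs}\,ds .
\end{equation}
Here $g_j\in\calA$, the $M_j$ are nonnegative integers, and $M_j=0$ if $|z_j|=1$.

Each $f_j$ extends meromorphically to $\bbC$. Its poles are simple, belong to $N^{-1}\bbZ$, and are bounded above. If $f_j$ has no poles, then it is a polynomial, and this polynomial is zero when $|z_j|=1$.
\end{lemma}

\begin{proof}
\emph{Step 1: a factorization.} We write $S=Ah$, where $A$ is algebraic and continuous on $\partial\bbD$, and $h$ is holomorphic in $\bbD$ and continuous on $\overline\bbD$. If $S$ is algebraic, take $h=1$. Otherwise use Lemmas~\ref{lemJost} and~\ref{lemEdge} to write $u=pv$, where $p$ is a polynomial and $v$ is continuous and zero-free on $\overline\bbD$. Then take $A=|u|^2/p^2=Sv^2$ and $h=v^{-2}$.

Let $z_1,\dots,z_J$ be the following points: the point $1$, the zeros of $u$ in $\bbD$, and the points of $\overline\bbD\setminus\{0\}$ where branches of the equation of $A$ have a pole or collide. Let $N$ be a common denominator of the exponents in the finitely many Puiseux expansions used below.

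If $|z_j|=1$, then $h(z_je^{-s})$ is tame at $0$ in $\real s>0$. Only the case $h=v^{-2}$ needs an arg. Since $|v|^2$ is algebraic, continuous and positive, the boundary values of $\real\log v$ at $s=iy$ are convergent series
\[
p_0+\sum_{a\in N^{-1}\bbN}p_a^\pm|y|^a\qquad(\pm y>0).
\]
For $a\notin\bbZ$, the term of order $a$ is the real part of $c_as^a$ for a suitable $c_a\in\bbC$. For $a\in\bbZ$, it is the real part of $c_as^a+c_a'i^{1-a}s^a\log s$ with a suitable real $c'_a$. In both cases the coefficients are $O(|p_a^+|+|p_a^-|)$. So these terms sum to a tame function. By Schwarz reflection, $\log v$ differs from it by a function holomorphic at $0$. Thus $\log v$ and $h$ are tame.

\emph{Step 2: deforming the contour.} The nonzero solutions $s$ of the equations $z_je^{-s}=z_k$ form a discrete set with bounded real parts. Only finitely many of them have $|\arg s|\le\frac\pi4$, so we can choose $\Sigma$ with none of them in its closure.

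Cut $\bbD\setminus\{0\}$ along the disjoint curves $\{z_je^{-s}:\arg s=\varphi\}$. Each remaining component is simply connected and borders one arc of the circle. We continue $A$, and hence $S$, from that arc. Near $0$ every continuation is a convergent Laurent series in $z^{1/N}$ with finitely many negative powers. For large $l$ we can therefore collapse the contour in \eqref{F} onto the cuts. Up to a constant factor, the $j$th cut contributes
\begin{equation}\label{loop}
z_j^l\int S(z_je^{-s})e^{-ls}\,ds,
\end{equation}
where the path runs along the two sides of the ray, and around $0$ if $|z_j|<1$. Let $\Delta_j(s)$ be the jump of $S(z_je^{-s})$ across the ray. It extends holomorphically to $\Sigma$, with at most exponential growth at infinity.

If $|z_j|=1$, the two boundary values are tame at $0$. They have the same constant term because $S$ is continuous. So $\Delta_j\in\calA$, and we take for $g_j$ a constant multiple of $\Delta_j$.

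If $|z_j|<1$, then near $s=0$ the function $S(z_je^{-s})$ is a Laurent series in $s^{1/N}$ with finitely many negative powers. For large $M_j$, its termwise primitive of order $M_j$ tends to $0$ at $0$. Logarithms arise only from negative integer powers, so the jump of this primitive is a convergent series in positive powers of $s^{1/N}$. The jump therefore belongs to $\calA$. Integrating \eqref{loop} by parts $M_j$ times gives the form \eqref{Fsum}. A term $\gamma_\zeta\zeta^l$ in \eqref{F} adds a constant to the corresponding $f_j$, that is, a multiple of $s^{M_j-1}$ to $g_j$.

\emph{Step 3: the poles.} Far out on the ray, $\Delta_j(s)=\sum_{k\ge k_0}a_ke^{-ks/N}$. If $s_0$ is a distant point of the ray, then $f_j$ is the sum of an entire function and a nonzero multiple of
\[
\sum_{k\ge k_0}a_k\frac{e^{-(x+k/N)s_0}}{x+k/N}.
\]
This gives the meromorphic extension and the location of the poles. If there are no poles, then all $a_k$ vanish and $\Delta_j\equiv0$. In that case $f_j=0$ if $|z_j|=1$. If $|z_j|<1$, the integral in \eqref{loop} is a residue, which is a polynomial in $l$.
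\end{proof}

In the setting of Lemma~\ref{lemF}, define matrices indexed by $a,b\ge0$:
\[
\bK_j(x)=\big(z_j^{a+b}f_j(x+a+b)\big),\qquad R_j(s)=\big((z_je^{-s})^{a+b}\big).
\]
Then, for large $x$,
\begin{equation}\label{Kint}
\bK_j(x)=\int_0^\infty g_j(s)e^{-xs}(x-\partial_s)^{M_j}R_j(s)\,ds .
\end{equation}
Let $\|\cdot\|_1$ be the trace norm. On $\Sigma$ we have $\|R_j(s)\|_1\le C(1+|s|^{-1})$. If $|z_j|<1$, then $R_j$ and each of its derivatives are bounded in trace norm. With $M=\max M_j$, it follows that for large real $x$,
\begin{equation}\label{Kbounds}
\|\bK_j(x)\|_1\le Cx^{-\eta}\quad(|z_j|=1),\qquad \|\bK_j(x)\|_1\le Cx^M\quad(|z_j|<1).
\end{equation}

Formula \eqref{Kint} also shows that $\bK_j$ is holomorphic, with values in the trace class, in a half-plane $\real(xe^{i\varphi})>C$. Deleting the first $L$ rows, or the first $L$ columns, of $\bK_j(x)$ leaves $z_j^L\bK_j(x+L)$. So $\bK_j$ extends meromorphically to $\bbC$, and at each pole only finitely many entries are singular. We can therefore define meromorphic functions
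\[
T_n(x)=\det\Big(I+\sum_jz_j^{2n}\bK_j(x)\Big),\qquad n\ge0.
\]

For large $n$, the number $\tau_n=T_n(2n)$ is the determinant of the matrix of $B_V$ in the basis $\{z^l\}_{l\ge n}$. By the Schur complement formula and Lemma~\ref{lemForm}, $\tau_n/\tau_{n+1}=B_V(u_n,u_n)=1$. By \eqref{Kbounds}, $\tau_n\to1$. Hence
\begin{equation}\label{tau}
\tau_n=T_n(2n)=1\qquad\text{for all large }n.
\end{equation}
The main step is to detach $x$ from $n$ in this identity.

\begin{lemma}\label{lemT}
For all large $n$, $T_n(x)=1$ identically in $x$.
\end{lemma}

\begin{proof}
For a word $\bj=(j_1,\dots,j_k)$, $k\ge1$, put
\[
\omega(\bj)=\prod_{i=1}^kz_{j_i}^2,\qquad G_\bj(x)=\frac{(-1)^{k-1}}k\tr\big(\bK_{j_1}(x)\cdots\bK_{j_k}(x)\big).
\]
Call the letter $j$ interior if $|z_j|<1$. Words with a given value of $|\omega(\bj)|$ contain a bounded number of interior letters. Choose $x_0$ so large that the other letters satisfy $\sum\|\bK_j(x)\|_1\le\frac12$ for $x\ge x_0$. Then
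\[
G_\omega(x)=\sum_{\omega(\bj)=\omega}G_\bj(x)
\]
converges absolutely for every $\omega$ and every $x\ge x_0$. Whenever $\sum_j|z_j|^{2n}\|\bK_j(x)\|_1<1$, we have
\begin{equation}\label{logdet}
T_n(x)=\exp\sum_\bj\omega(\bj)^nG_\bj(x)=\exp\sum_\omega\omega^nG_\omega(x).
\end{equation}

\emph{Step 1: Lemma~\ref{lemLaplace} applies to each $G_\omega$.} With $y_i=z_{j_i}e^{-s_i}$ and $y_{k+1}=y_1$, we have
\[
C_\bj(s):=\tr\big(R_{j_1}(s_1)\cdots R_{j_k}(s_k)\big)=\prod_{i=1}^k\frac1{1-y_iy_{i+1}}.
\]
Write $\prod_i(x-\partial_{s_i})^{M_{j_i}}C_\bj=\sum_\nu x^\nu C_{\bj,\nu}$. Only the variables of interior letters are differentiated, so $\nu$ is bounded for fixed $\omega$. Insert \eqref{Kint} into the trace and substitute $s_i=tv_i$, where $v$ lies in the simplex $\{v_i>0,\ \sum v_i=1\}$. This gives
\[
\tr(\bK_{j_1}\cdots\bK_{j_k})=\sum_\nu x^\nu\calL b_{\bj,\nu},\qquad
b_{\bj,\nu}(t)=t^k\int\prod_{i=1}^kg_{j_i}(tv_i)\,C_{\bj,\nu}(tv)\,dv .
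\]
We use Dirichlet's integral $\int\prod_iv_i^{\eta-1}dv=\Gamma(\eta)^k/\Gamma(k\eta)$. The constants below do not depend on $\bj$, $\nu$ or $\omega$.

The trace norm bounds give $|C_{\bj,\nu}(s)|\le C^k\prod_i(1+|s_i|^{-1})$ on $\Sigma^k$. Hence
\begin{equation}\label{bbound}
|b_{\bj,\nu}(t)|\le\frac{C^k|t|^{k\eta}}{\Gamma(k\eta)}\,e^{C|t|}\qquad(t\in\Sigma).
\end{equation}
There are $J^k$ words of length $k$. So the series
\[
b_\nu=\sum_{\omega(\bj)=\omega}\frac{(-1)^{k-1}}k\,b_{\bj,\nu}
\]
converges on $\Sigma$ to a holomorphic function that is $O(|t|^\eta e^{C'|t|})$. After enlarging $x_0$, independently of $\omega$, we may sum under the integral sign. Thus $G_\omega=\sum_\nu x^\nu\calL b_\nu$ for $x\ge x_0$.

It remains to check that $b_\nu$ is tame at $0$. Let $t$ range over a small complex disk, and consider the factors of $C_\bj$ at $s=tv$. If $z_{j_i}z_{j_{i+1}}\ne1$, the $i$th factor and the derivatives of it that occur are holomorphic and bounded. If $z_{j_i}z_{j_{i+1}}=1$, then neither letter is interior, so this factor is not differentiated. Multiplied by $t$, it is holomorphic and bounded by $C(v_i+v_{i+1})^{-1}\le C(v_iv_{i+1})^{-1/2}$. So $t^kC_{\bj,\nu}(tv)$ is holomorphic in a fixed disk and bounded there by $C^k\prod_iv_i^{-1}$.

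Put $X=t^{1/N}$ and $Y=t^{1/N}\log t$. By \eqref{scale}, $b_{\bj,\nu}$ is a holomorphic function of $(X,Y)$ on a fixed bidisk, bounded by $C^k/\Gamma(k\eta)$. These bounds are summable over all words, so $b_\nu$ is tame at $0$. It tends to $0$ there by \eqref{bbound}. Hence $b_\nu\in\calA$.

\emph{Step 2: every $G_\omega$ vanishes.} Put $x=2n$ in \eqref{logdet}. The exponent tends to $0$ by \eqref{Kbounds}, so \eqref{tau} gives
\begin{equation}\label{vanish}
\sum_\omega\omega^nG_\omega(2n)=0\qquad\text{for all large }n.
\end{equation}
Suppose that some $G_\omega$ is not identically zero on $[x_0,\infty)$. Only finitely many of the values $|\omega(\bj)|$ exceed a given positive number. So we can choose $\omega_0$ with $G_{\omega_0}\not\equiv0$ and with $R=|\omega_0|$ as large as possible. The terms with $|\omega|>R$ then drop out of \eqref{vanish}.

The words with $|\omega(\bj)|<R$ satisfy $|\omega(\bj)|\le R_1$ for some $R_1<R$. Choose $\veps>0$ with $R_1^{1-\veps}<R$. For these words $|\omega(\bj)|^n\le R_1^{(1-\veps)n}|\omega(\bj)|^{\veps n}$, and
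\[
\sum_j|z_j|^{2\veps n}\|\bK_j(2n)\|_1\to0
\]
by \eqref{Kbounds}. Their total contribution is therefore $O(R_1^{(1-\veps)n})$.

The words with $|\omega(\bj)|=R$ have at most $k_0$ interior letters, for some $k_0$. By \eqref{Kbounds}, those of length greater than $k_1$ contribute at most
\[
O\big(R^nn^{Mk_0-\eta(k_1-k_0)}\big)
\]
in absolute value. So for every $L$ there is a finite set $\Omega$ of numbers of modulus $R$, containing $\omega_0$, such that
\[
\sum_{\omega\in\Omega}(\omega/R)^nG_\omega(2n)=O(n^{-L}).
\]
By Step~1 and Lemma~\ref{lemLaplace}, each nonzero $G_\omega(2n)$ is asymptotic to a nonzero multiple of some $n^\alpha(\log n)^c$. Choose $L$ so that $n^{-L}=o(|G_{\omega_0}(2n)|)$, and divide by the largest of these orders over $\omega\in\Omega$. We find that a nontrivial linear combination of distinct unimodular exponentials $(\omega/R)^n$ tends to zero. This is impossible, since its mean square is positive.

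\emph{Step 3: conclusion.} For all large $n$, formula \eqref{logdet} is valid for $x_0\le x\le x_0+1$. By Step~2 it gives $T_n(x)=1$ on this interval. Since $T_n$ is meromorphic, $T_n\equiv1$.
\end{proof}

\begin{theorem}\label{thmA}
For $V\in\calV$ the following are equivalent:
\begin{itemize}
\item[(a)] $V$ has finite support;
\item[(b)] the scattering matrix $S$ is algebraic;
\item[(c)] the $m$-function is algebraic;
\item[(d)] the density of $\mu$ on $(-2,2)$ is algebraic.
\end{itemize}
\end{theorem}

\begin{remarks}
1. The theorem fails for Jacobi matrices. Add a point mass outside $[-2,2]$ to the semicircle law and normalize. The resulting Jacobi matrix is an exponentially small perturbation of the free one and has a quadratic $m$-function, but the perturbation does not have finite support.

2. Some hypothesis on $V$ is needed, since every periodic potential has a quadratic $m$-function. Our argument does not decide whether every bounded potential with an algebraic $m$-function is eventually periodic.
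\end{remarks}

\begin{proof}
If (a) holds, then $u$ and $u_1$ are polynomials and $m(\lambda(z))=-u_1(z)/u(z)$. This gives (b) and (c). Taking boundary values shows that (c) implies (d). By Lemma~\ref{lemJost}(iii), (d) says that $|u|^2$ is algebraic. So it remains to prove (a) in the setting of Lemma~\ref{lemF}.

\emph{Step 1: the $f_j$ have no poles.} Suppose otherwise, and let $\xi$ be the largest pole of any $f_j$. Let $r_j$ be the residue of $f_j$ at $\xi$, and put $\varrho(l)=\sum_jr_jz_j^l$. The matrix whose determinant is $T_n(x)$ has entries
\[
\delta_{ab}+\sum_jz_j^{2n+a+b}f_j(x+a+b).
\]
Deleting its first $k$ rows and columns leaves the matrix of $T_{n+k}(x+2k)$. Let $n$ be large, so that all these determinants equal $1$ by Lemma~\ref{lemT}.

At $x=\xi$ only the entry $(0,0)$ can be singular. The residue of $T_n$ there is $\varrho(2n)T_{n+1}(\xi+2)=\varrho(2n)$. Hence $\varrho(2n)=0$.

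At $x=\xi-1$ only the entries $(0,0)$, $(0,1)$ and $(1,0)$ can be singular, and their poles are at most simple. The entry $(0,0)$ shares a row or a column with each of the other two. So the coefficient of $(x-\xi+1)^{-2}$ in $T_n$ is
\[
-\varrho(2n+1)^2\,T_{n+2}(\xi+3)=-\varrho(2n+1)^2.
\]
Hence $\varrho(2n+1)=0$.

Thus $\varrho(l)=0$ for all large $l$. The $z_j$ are distinct and nonzero, so all $r_j$ vanish. This contradicts the choice of $\xi$.

\emph{Step 2: the $f_j$ are zero.} By Lemma~\ref{lemF}, $F_0(l)=\sum_jz_j^lf_j(l)$ is now an exponential polynomial with bases in $\bbD\setminus\{0\}$. It is real for large $l$, and so for all $l\ge0$.

Suppose that $F_0\not\equiv0$. Write $F_0(l)=\mathbf{c}^TA^l\mathbf{b}$, where $A$ is a $d\times d$ matrix with $d\ge1$ minimal. Its eigenvalues lie in $\bbD\setminus\{0\}$. Let $P_1$ be the matrix with rows $\mathbf{c}^TA^a$, $a\ge0$, and $P_2$ the matrix with columns $A^b\mathbf{b}$, $b\ge0$. By Kronecker's theorem, the Hankel matrix $P_1P_2=(F_0(a+b))$ has rank $d$. It is real symmetric, so it has $d$ nonzero eigenvalues. Therefore $\det(P_2P_1)\ne0$.

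For large $n$,
\[
\tau_n=\det(I+P_1A^{2n}P_2)=\det(I_d+A^{2n}P_2P_1)=\sum_{k=0}^d\tr\textstyle\bigwedge^k(A^{2n}P_2P_1).
\]
The terms with $k<d$ are exponential polynomials in $n$ whose bases have modulus greater than $|\det A|^2$. The last term is $(\det A)^{2n}\det(P_2P_1)$, and it cannot cancel. This contradicts \eqref{tau}.

So $F(l)=0$ for all large $l$. By Lemma~\ref{lemForm}, $u_n(z)=z^n$ for all large $n$, and \eqref{eq} shows that $V$ has finite support.
\end{proof}

\end{document}
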